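# A short proof of the Bezrukavnikov–Lin equivalence at the critical level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov and Lin proved that Iwahori-monodromic modules of critical level with a fixed central character are equivalent to modules over a fibre $A_e$ of the noncommutative Springer resolution. The derived equivalence was already available, and the content of their theorem is that it is t-exact. We give a short proof of t-exactness. Because $A_e$ is a symmetric algebra, it suffices to bound the images of the braid translates of the structure sheaf on one side each. These bounds follow from the affineness of Schubert cells.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a complex semisimple Lie algebra, $G$ its adjoint group, and $\check G$ the simply connected Langlands dual group. The categories in the theorem do not depend on the isogeny type, so this choice loses nothing. Let $\hat{\mathfrak g}$ be the affine Lie algebra of $\check G$. Let $I\subset\check G((t))$ be an Iwahori subgroup and $I^0$ its pro-unipotent radical.

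Fix a nilpotent $G$-oper $\chi$. Trivializing its fibre at the origin, we obtain a point $\tilde e=(e,\mathfrak b)$ of the Springer resolution $\tilde{\mathcal N}$, where $e$ is the residue of $\chi$. Let $\mathcal C_\chi$ be the category of smooth $\hat{\mathfrak g}$-modules of critical level that are Iwahori-monodromic (that is, $I^0$-integrable) and on which the Feigin–Frenkel centre acts by $\chi$.

Put $S=\mathbb C[\mathfrak g]$. Let $A$ be the noncommutative Springer resolution of Bezrukavnikov and Mirković, a finite $S$-algebra recalled in §2.1. Put $A_e=A\otimes_S\mathbb C_e$.

**Theorem.** *There is a canonical equivalence between the category of all $A_e$-modules and $\mathcal C_\chi$. It restricts to an equivalence between finitely generated $A_e$-modules and finite-length modules in $\mathcal C_\chi$.*

### Previous work

The finite-length statement was conjectured in [BM, Conjecture 1.7.2] and proved by Bezrukavnikov and Lin [BL, Theorem 1]. Their starting point, and ours, is the derived equivalence supplied by Bezrukavnikov–Mirković [BM], Bezrukavnikov [B] and Frenkel–Gaitsgory [FG2]. Nam [N] has recently obtained factorization versions of the Iwahori-level equivalences of DG categories. For the abelian statement I know of no proof other than that of [BL].

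The proof of t-exactness in [BL] has four steps.

1. The standard t-structure on equivariant coherent sheaves on $\tilde{\mathcal N}$ is described by Iwahori–Whittaker sheaves. This uses the equivalence of [AB], Wakimoto filtrations of central sheaves, and a support estimate.
2. A second support estimate and a minimal-length argument show that Whittaker averages of braid translates detect perverse degrees.
3. These results, with the compatibility of Bezrukavnikov's equivalence and Whittaker averaging, identify the "new" t-structure of [FG2] on Iwahori-monodromic sheaves.
4. The exactness theorem of [FG2] for the new t-structure is carried through a categorical base change.

### What is new

We replace all four steps by two short propositions about the complexes $Q_b$ obtained by restricting the braid translates $b\mathcal O$ to the derived Springer fibre. Let $b$ run over positive braids.

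- Maps *from* $Q_b$ detect the lowest cohomology of a complex of $A_e$-modules. By duality, maps *to* $Q_{b^{-1}}$ detect the highest (Proposition 2).
- As a complex of $\hat{\mathfrak g}$-modules, $Q_b$ lies in degrees $\le0$ and $Q_{b^{-1}}$ lies in degrees $\ge0$ (Proposition 4).

The theorem then follows from the orthogonality axiom for a t-structure. The argument involves no Whittaker category, no central or Wakimoto sheaves, and no new t-structure. It produces the same functor as [BL] and also covers modules of infinite length.

Like [BL], we quote the derived equivalences, which are deep and whose constructions use [AB]. We use no exactness statement about the functors of [B] or [FG2], and no result proved in [BL]. We do not recover the description of the new t-structure that [BL] obtains along the way.

## 2. The quoted results

All functors are derived. We write $D^{\le0}$ and $D^{\ge0}$ for the two halves of the standard t-structure on a derived category of modules.

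### 2.1. The algebra $A$

Let $\pi:\tilde{\mathfrak g}\to\mathfrak g$ be the Grothendieck–Springer map, and write $\mathcal O=\mathcal O_{\tilde{\mathfrak g}}$. Let $\mathbb B$ be the braid group of the affine Weyl group of $\check G$. Its generators $T_s$ are indexed by the affine simple reflections, and they generate a monoid $\mathbb B^+$. The group $\mathbb B$ acts on $D^b\mathrm{Coh}(\tilde{\mathfrak g})$ and on its equivariant and base-changed versions, compatibly with pullback [BR].

By [BM, Theorem 1.5.1] there is a tilting generator $\mathcal E$ on $\tilde{\mathfrak g}$ with the following properties. It is a vector bundle, and $A=\operatorname{End}(\mathcal E)^{\rm op}$ has finite global dimension. The functor
$$E=R\operatorname{Hom}(\mathcal E,-):D_{\rm qc}(\tilde{\mathfrak g})\longrightarrow D(A\text{-Mod})$$
is an equivalence that identifies bounded coherent complexes with perfect complexes. For $\mathcal F\in D^b\mathrm{Coh}(\tilde{\mathfrak g})$,
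$$
\begin{aligned}
E\mathcal F\in D^{\ge0}&\iff H^j(\tilde{\mathfrak g},b^{-1}\mathcal F)=0\quad\text{for all }j<0,\ b\in\mathbb B^+,\\
E\mathcal F\in D^{\le0}&\iff H^j(\tilde{\mathfrak g},b\mathcal F)=0\quad\text{for all }j>0,\ b\in\mathbb B^+.
\end{aligned}\tag{1}
$$
This is the property that defines $A$ up to Morita equivalence.

### 2.2. Bezrukavnikov's equivalence

Let $\mathrm{Fl}=\check G((t))/I$. Let $D_{I^0}(\mathrm{Fl})$ be the bounded derived category of coherent $I^0$-equivariant critically twisted D-modules. The twisting is integral, so this category is identified with its untwisted version.

Let $\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions from the Schubert cell $IwI/I$. They are $I$-equivariant, and $\Delta_w$ is inverse to $\nabla_{w^{-1}}$ under convolution $\star$. The group $\mathbb B$ acts on $D_{I^0}(\mathrm{Fl})$ by the left intertwining functors. On an $I$-equivariant object $K$ these are
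$$T_sK=\nabla_s\star K,\qquad T_s^{-1}K=\Delta_s\star K.$$

Let $\Xi$ be the big projective object on the finite flag variety $\check G[[t]]/I\subset\mathrm{Fl}$, that is, the projective cover there of the delta module $\delta_1$. It is tilting [BBM]: it has a finite filtration with subquotients $\Delta_w$ and another with subquotients $\nabla_w$, where $w$ runs over the finite Weyl group.

Put $\mathrm{St}=\tilde{\mathfrak g}\times_{\mathfrak g}\tilde{\mathcal N}$, with projection $p:\mathrm{St}\to\tilde{\mathfrak g}$. Bezrukavnikov's equivalence
$$\Phi:D^b\mathrm{Coh}^G(\mathrm{St})\xrightarrow{\ \sim\ }D_{I^0}(\mathrm{Fl})$$
intertwines the two actions of $\mathbb B$ and sends $\mathcal O_{\mathrm{St}}$ to $\Xi$. See [B, Theorem 1, §1.4 and Example 57], and the account in [BLo, §5]. We need only the resulting isomorphisms of objects
$$\Phi(p^*(b\mathcal O))\cong b\,\Xi\qquad(b\in\mathbb B).\tag{2}$$

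### 2.3. The Frenkel–Gaitsgory derived equivalence

Let $Z$ be the algebra of functions on the scheme of nilpotent opers. It is a polynomial algebra in countably many variables and a quotient of the Feigin–Frenkel centre. The centre acts on global sections of critically twisted D-modules on $\mathrm{Fl}$ through $Z$. Put
$$F(K)=\mathbb C_\chi\otimes^L_Z R\Gamma(\mathrm{Fl},K).$$

Consider the bounded derived category of critical-level modules with central character $\chi$. Let $\mathcal D_\chi$ be its full subcategory of complexes with $I^0$-integrable cohomology. The standard t-structure on $\mathcal D_\chi$ has heart $\mathcal C_\chi$.

The derived Springer fibre is
$$X=\tilde{\mathfrak g}\times^L_{\mathfrak g}\{e\}=\mathrm{St}\times^L_{\tilde{\mathcal N}}\{\tilde e\}.$$
It comes with maps $i:X\to\mathrm{St}$ and $\iota=p\circ i:X\to\tilde{\mathfrak g}$.

By [FG2, Corollary in §0.6] there is an equivalence
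$$\Psi_0:D^b_{\rm qc}(X)\xrightarrow{\ \sim\ }\mathcal D_\chi .$$
It is defined by extending $R\Gamma\circ\Phi$ linearly over $Z$ and taking the fibre at $\chi$. Thus, by construction, there is an isomorphism of complexes of $\hat{\mathfrak g}$-modules
$$\Psi_0(i^*\mathcal G)\cong F(\Phi\mathcal G)\qquad(\mathcal G\in D^b\mathrm{Coh}^G(\mathrm{St})).\tag{3}$$

(The introduction of [FG2] prints $\tilde{\mathcal N}$ in place of $\tilde{\mathfrak g}$ in the definition of the fibre. The base change of $\mathrm{St}$ is the scheme $X$ above, as in [BL].)

### 2.4. The Verma module and convolution

We use two standard facts about modules on which the centre acts through $Z$.

**Convolution.** The $I$-equivariant derived category of D-modules on $\mathrm{Fl}$ acts by convolution on the $I$-equivariant derived category of such modules. Each $K\star-$ is a $Z$-linear DG functor, and
$$R\Gamma(\mathrm{Fl},K)\cong K\star\mathbb M,\tag{4}$$
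where $\mathbb M=\Gamma(\mathrm{Fl},\delta_1)$ is the critical-level Verma module of highest weight $-2\rho$. This is the convolution formalism of Beilinson and Drinfeld; see [FG1, §§7 and 22].

**Freeness.** The module $\mathbb M$ is free over $Z$ [F, Theorem 9.5.3]. Here we use that nilpotent opers are the opers with regular singularity whose residue corresponds to the trivial infinitesimal character [FG1, §2.9].

## 3. Detecting cohomology over $A_e$

The following lemma is known; compare [BM, §1.5] and [R]. We include its proof.

**Lemma 1.**

(a) *The algebra $A$ is projective over $S$, and $A_e\cong A_e^*$ as bimodules. If $Q$ is a perfect complex and $N$ a bounded complex of $A_e$-modules, then*
$$\operatorname{Hom}(N,Q)\cong\operatorname{Hom}(Q,N)^*.\tag{5}$$

(b) *The functor $E_e=R\operatorname{Hom}(\iota^*\mathcal E,-)$ is an equivalence $D^b_{\rm qc}(X)\to D^b(A_e\text{-Mod})$, and $E_e\circ\iota^*\cong A_e\otimes^L_AE(-)$.*

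*Proof.* (a) The canonical bundle of $\tilde{\mathfrak g}=G\times^B\mathfrak b$ is trivial, since $\det(\mathfrak g/\mathfrak b)\otimes\det\mathfrak b=\det\mathfrak g$ is a trivial $B$-module. Also $\pi$ is proper and $\dim\tilde{\mathfrak g}=\dim\mathfrak g$. Hence $\pi^!\mathcal O_{\mathfrak g}\cong\mathcal O$.

Grothendieck duality and the trace pairing on $\mathcal End(\mathcal E)$ now give an isomorphism of bimodules
$$R\operatorname{Hom}_S(A,S)\cong A.$$
In particular $\operatorname{Ext}^{>0}_S(A,S)=0$. Since $S$ is regular, $A$ is projective over $S$. Specializing at $e$ gives $A_e^*\cong A_e$.

Represent $Q$ by a bounded complex of finitely generated projectives, and put $Q^\vee=\operatorname{Hom}_{A_e}(Q,A_e)$. Then $(Q^\vee)^*\cong A_e^*\otimes_{A_e}Q\cong Q$, so
$$R\operatorname{Hom}(Q,N)^*\cong(Q^\vee\otimes_{A_e}N)^*\cong R\operatorname{Hom}(N,(Q^\vee)^*)\cong R\operatorname{Hom}(N,Q).$$

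(b) Since $\iota$ is affine, the functor $R\operatorname{Hom}(\iota^*\mathcal E,-)=E\circ\iota_*$ is conservative and commutes with direct sums. So $\iota^*\mathcal E$ is a compact generator of $D_{\rm qc}(X)$. The opposite of its derived endomorphism algebra is $A\otimes^L_S\mathbb C_e$, which equals $A_e$ by (a). Therefore $E_e$ is an equivalence of unbounded derived categories.

Under $E_e$ and $E$, the functor $\iota_*$ becomes restriction of scalars, so its left adjoint $\iota^*$ becomes $A_e\otimes^L_A-$. Finally, $\iota_*$ preserves and detects boundedness, and $E$ and $E^{-1}$ have finite cohomological amplitude. Hence $E_e$ matches the bounded subcategories. ∎

For $b\in\mathbb B$ define the perfect complex
$$Q_b=E_e(\iota^*(b\mathcal O))=A_e\otimes^L_AE(b\mathcal O).$$

**Proposition 2.** *Let $N\in D^b(A_e\text{-Mod})$ be nonzero, with lowest cohomology in degree $m$ and highest cohomology in degree $n$. Then there are $b,c\in\mathbb B^+$ such that*
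$$\operatorname{Hom}(Q_b,N[m])\ne0\qquad\text{and}\qquad\operatorname{Hom}(N[n],Q_{c^{-1}})\ne0.$$

*Proof.* Let $Y$ be a bounded complex of finite-dimensional $A_e$-modules. Regarded as a complex of $A$-modules, it is $E\mathcal F$ for some $\mathcal F\in D^b\mathrm{Coh}(\tilde{\mathfrak g})$. By adjunction, for every $b\in\mathbb B$,
$$\operatorname{Hom}(Q_b,Y[j])=\operatorname{Hom}(b\mathcal O,\mathcal F[j])=H^j(\tilde{\mathfrak g},b^{-1}\mathcal F).$$
Substitute this into (1), and apply (5) to the second line. We obtain
$$Y\in D^{\ge0}\iff\operatorname{Hom}(Q_b,Y[j])=0\quad\text{for all }j<0,\ b\in\mathbb B^+,\tag{6}$$
$$Y\in D^{\le0}\iff\operatorname{Hom}(Y[j],Q_{c^{-1}})=0\quad\text{for all }j>0,\ c\in\mathbb B^+.\tag{7}$$

Let $b,c\in\mathbb B^+$. By (6) the truncation map $Q_b\to\tau^{>0}Q_b$ is zero, so $Q_b\in D^{\le0}$. By (7) the truncation map $\tau^{<0}Q_{c^{-1}}\to Q_{c^{-1}}$ is zero, so $Q_{c^{-1}}\in D^{\ge0}$.

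Since $A_e$ is finite-dimensional, every nonzero $A_e$-module has a simple submodule and a simple quotient, and simple modules are finite-dimensional.

Choose a simple submodule $L\subset H^mN$. As $L[1]\notin D^{\ge0}$, statement (6) gives $b\in\mathbb B^+$ and $k\le0$ with $\operatorname{Hom}(Q_b,L[k])\ne0$. Since $Q_b\in D^{\le0}$, we must have $k=0$. Hence
$$\operatorname{Hom}(Q_b,N[m])=\operatorname{Hom}(H^0Q_b,H^mN)\supset\operatorname{Hom}(H^0Q_b,L)\ne0.$$

Choose a simple quotient $L'$ of $H^nN$. As $L'[-1]\notin D^{\le0}$, statement (7) gives $c\in\mathbb B^+$ and $k\ge0$ with $\operatorname{Hom}(L'[k],Q_{c^{-1}})\neq0$. Since $Q_{c^{-1}}\in D^{\ge0}$, again $k=0$. Hence
$$\operatorname{Hom}(N[n],Q_{c^{-1}})=\operatorname{Hom}(H^nN,H^0Q_{c^{-1}})\supset\operatorname{Hom}(L',H^0Q_{c^{-1}})\ne0.\qquad∎$$

## 4. The complexes $Q_b$ at the critical level

Define the equivalence
$$\Psi=\Psi_0\circ E_e^{-1}:D^b(A_e\text{-Mod})\xrightarrow{\ \sim\ }\mathcal D_\chi .$$
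Since $\iota^*=i^*p^*$, formulas (2) and (3) give
$$\Psi(Q_b)\cong F(b\,\Xi)\qquad(b\in\mathbb B).\tag{8}$$

We bound these complexes by adapting Mirković's observation that convolution with a tilting sheaf is exact (see [RW, Lecture 30]). The next lemma is the standard half-exactness of intertwining functors.

**Lemma 3.** *On the $I$-equivariant derived category of modules in §2.4, the functor $\nabla_w\star-$ preserves $D^{\le0}$, and $\Delta_w\star-$ preserves $D^{\ge0}$.*

*Proof.* Let $M$ be an $I$-equivariant module. By the definition of convolution, the complex underlying $\nabla_w\star M$ is the de Rham cohomology of the cell $IwI/I$ with coefficients in the family of translates of $M$, shifted by $[\ell(w)]$. The cell is affine of dimension $\ell(w)$. So this cohomology is computed by the complex of global forms, which after the shift lies in degrees $[-\ell(w),0]$. This proves the first assertion.

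The functor $\Delta_w\star-$ is inverse, and hence right adjoint, to $\nabla_{w^{-1}}\star-$. A right adjoint of a functor preserving $D^{\le0}$ preserves $D^{\ge0}$. ∎

**Proposition 4.** *For $b\in\mathbb B^+$ we have $\Psi(Q_b)\in D^{\le0}$ and $\Psi(Q_{b^{-1}})\in D^{\ge0}$.*

*Proof.* Write $Z=\mathbb C[z_1,z_2,\dots]$, with all $z_k$ vanishing at $\chi$. Let $\mathrm{Kos}_r$ be the Koszul complex of $z_1,\dots,z_r$ over $Z$. The union of these complexes is a free resolution of $\mathbb C_\chi$. Since $\mathbb M$ is free over $Z$, the complex $\mathrm{Kos}_r\otimes_Z\mathbb M$ is a resolution of the $I$-equivariant module
$$\mathbb M_r=\mathbb M/(z_1,\dots,z_r)\mathbb M.$$
By (4) and the $Z$-linearity of convolution, every $I$-equivariant $K$ satisfies
$$H^jF(K)=\varinjlim_r H^j\big(\mathrm{Kos}_r\otimes_Z(K\star\mathbb M)\big)=\varinjlim_r H^j(K\star\mathbb M_r).$$
Lemma 3 therefore shows that $F(K)\in D^{\le0}$ if $K$ is a convolution of objects $\nabla_w$, and that $F(K)\in D^{\ge0}$ if $K$ is a convolution of objects $\Delta_w$.

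Write $b=T_{s_1}\cdots T_{s_k}$. The $\nabla$-filtration of $\Xi$ exhibits $b\,\Xi$ as a finite iterated extension of the objects
$$\nabla_{s_1}\star\cdots\star\nabla_{s_k}\star\nabla_w .$$
The $\Delta$-filtration exhibits $b^{-1}\Xi$ as a finite iterated extension of the objects
$$\Delta_{s_k}\star\cdots\star\Delta_{s_1}\star\Delta_w .$$
The functor $F$ is triangulated, and $D^{\le0}$ and $D^{\ge0}$ are closed under extensions. The proposition now follows from (8). ∎

## 5. Proof of the theorem

Let $N\in D^b(A_e\text{-Mod})$ be nonzero, and take $m,n,b,c$ as in Proposition 2. Since $\Psi$ is an equivalence,
$$\operatorname{Hom}(\Psi Q_b,\Psi N[m])\ne0,\qquad\operatorname{Hom}(\Psi N[n],\Psi Q_{c^{-1}})\ne0.$$
By Proposition 4, $\Psi Q_b\in D^{\le0}$ and $\Psi Q_{c^{-1}}\in D^{\ge0}$.

If $\Psi N\in D^{\ge0}$, the first nonvanishing forces $m\ge0$, so $N\in D^{\ge0}$. If $\Psi N\in D^{\le0}$, the second forces $n\le0$, so $N\in D^{\le0}$. Thus $\Psi^{-1}$ is t-exact.

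For any t-structure, $D^{\le0}$ is the left orthogonal of $D^{\ge1}$, and $D^{\ge0}$ is the right orthogonal of $D^{\le-1}$. So the inverse of a t-exact equivalence is t-exact. Hence $\Psi$ restricts to an equivalence of hearts
$$A_e\text{-Mod}\xrightarrow{\ \sim\ }\mathcal C_\chi .$$
It is the restriction of the canonical derived equivalence and involves no further choices.

An equivalence of abelian categories preserves length. Length in $\mathcal C_\chi$ is length as a $\hat{\mathfrak g}$-module, because $\mathcal C_\chi$ is closed under subquotients. Since $A_e$ is finite-dimensional, its finite-length modules are exactly its finitely generated modules. This proves the second assertion, which is [BL, Theorem 1]. ∎
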